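\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{On the dispersion relations and the stability of nonlinear electrodynamics in a Lorentz-breaking scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study photons in a general nonlinear electrodynamics with a CPT-even Lorentz-breaking term. For the aether-like term, the dispersion relation is obtained for a timelike, lightlike or spacelike vector and for arbitrary constant electric and magnetic fields. We find the necessary and sufficient condition for its frequencies to be real, exact in both backgrounds. For a general small CPT-even term, we show that all constant fields with given invariants are stable if and only if the term does not slow down any photon. Stability and causality in all constant fields then require either Lorentz invariance or a linear theory. Critical fields are calculated for the Euler-Heisenberg and Born-Infeld models.
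\end{abstract}

\maketitle

\section{Introduction}

Nonlinear corrections to Maxwell's theory go back to Born and Infeld \cite{BI} and to Heisenberg and Euler \cite{EH}. In both models, an external field turns the vacuum into an anisotropic medium. When the Lagrangian is Lorentz invariant, this medium is well understood. Its dispersion relation splits into two light cones \cite{Boillat,OR,RT}, the condition for symmetric hyperbolicity is known \cite{Abalos}, and Schellstede, Perlick and L\"ammerzahl found the necessary and sufficient conditions for causality \cite{SPL}.

A second source of anisotropy is described by the Standard Model Extension (SME) \cite{SME}. The CPT-even part of its minimal photon sector has nineteen coefficients \cite{KM}, and it includes the aether-like term, which is built from one constant vector \cite{CT}. The stability and causality of free Lorentz-violating fields have been examined, for example, in \cite{KL,Casana,KS}.

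The two effects have also been combined. Nonlinear models with a Carroll-Field-Jackiw (CFJ) term \cite{CFJ} were considered in \cite{KK,Paixao}, and nonlinear Lagrangians with Lorentz-violating corrections were recently studied in \cite{Silva,NP,Neves}. The work closest to ours is that of Neres J\'unior, Felipe and Ba\^eta Scarpelli \cite{NFS}, who added the aether-like term to a general nonlinear model. They obtained frequencies and refractive indices for a purely spacelike vector in a purely magnetic field, and left the timelike case open. They did not determine when the frequencies are real. As far as we know, no necessary and sufficient condition for this has been given when both backgrounds are present.

In this paper, we solve the model of \cite{NFS} for any vector and any constant field, and we obtain that condition. It shows that an arbitrarily small aether-like term destabilizes every causal nonlinear model in some constant field. We then extend the analysis to all nineteen CPT-even coefficients. Our main conclusion is that these coefficients must vanish if a nonlinear model is to be stable and causal in every constant field.

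The paper is organized as follows. Section II presents the model and section III its dispersion relation. In section IV, we find when the frequencies are real. The general CPT-even term is treated in section V. Section VI applies the results to the Euler-Heisenberg and Born-Infeld models, and section VII contains our conclusions.

\section{The nonlinear electrodynamics with an aether-like term}

With signature $(+,-,-,-)$, the Lagrangian density is
\be
{\cal L}={\cal L}_{nl}(\cF,\cG)-\frac12(c_\mu F^{\mu\nu})^2,
\ee
where $\cF=(\bs E^2-\bs B^2)/2$, $\cG=\bs E\cdot\bs B$ and $c^\mu=(c_0,\bs c)$ is constant. Any constant field solves the source-free equations. From now on, $(\bs E,\bs B)$ denotes such a background and $f=(\bs e,\bs b)$ is the photon field. Up to a total derivative, the quadratic Lagrangian is given by
\be
2{\cal L}^{(2)}=\chi_1(\bs e^2-\bs b^2)+|c_0\bs e+\bs c\times\bs b|^2-(\bs c\cdot\bs e)^2+y^TKy,
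\label{L2}
\ee
with
\be
y=\begin{pmatrix}\bs E\cdot\bs e-\bs B\cdot\bs b\\ \bs B\cdot\bs e+\bs E\cdot\bs b\end{pmatrix},\qquad
K=\begin{pmatrix}d_1&d_3\\ d_3&d_2\end{pmatrix}.
\ee
Here $\chi_1=\partial{\cal L}_{nl}/\partial\cF$ and $K$ is the Hessian of ${\cal L}_{nl}$ with respect to $(\cF,\cG)$, both evaluated in the background. We keep $d_3$, since it is generally nonzero when $\cG\neq0$. It is convenient to define
\be
N=\begin{pmatrix}\cF&\cG\\ \cG&-\cF\end{pmatrix},\qquad
\tilde N=\begin{pmatrix}-\cG&\cF\\ \cF&\cG\end{pmatrix},\qquad
\rho=\sqrt{\cF^2+\cG^2}.
\ee
For $c^\mu=0$ and $\chi_1>0$, the causality conditions of \cite{SPL} read
\be
K\geq0,\qquad \delta\equiv\chi_1-{\rm tr}\,[K(\rho-N)]>0.
\label{causal}
\ee

It is well known that the aether-like term can be absorbed into a metric (see, for example, \cite{KS}). The part of (\ref{L2}) that does not contain $K$ is $-\frac12\chi_1g^{\mu\alpha}g^{\nu\beta}f_{\mu\nu}f_{\alpha\beta}$, where
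\be
g^{\mu\nu}=\eta^{\mu\nu}+\frac{c^\mu c^\nu}{\chi_1},\qquad
g_{\mu\nu}=\eta_{\mu\nu}-\frac{c_\mu c_\nu}{\zeta},\qquad
\zeta=\chi_1+c_\mu c^\mu .
\ee
For the aether-like model we assume $\chi_1>0$ and $\zeta>0$. Then $g$ is Lorentzian, with $\det g^{\mu\nu}=-\zeta/\chi_1$, and every timelike covector is also $g$-timelike.

Finally, for any $k_\mu$, let $U_1^\mu=F^{\mu\nu}k_\nu$ and $U_2^\mu=\tilde F^{\mu\nu}k_\nu$. These vectors satisfy $U_i^\mu k_\mu=0$ and
\be
U_i\cdot U_j=-T(k)\,\delta_{ij}-k^2N_{ij},\qquad T(k)=T^{\mu\nu}k_\mu k_\nu,
\label{gram}
\ee
where $T^{\mu\nu}$ is the Maxwell stress tensor of the background. The identity is immediate for $k^\mu=(\omega,\bs 0)$. Being covariant and polynomial in $k$, it holds in general.

\section{Dispersion relations}

The dispersion relation of a local linear medium is a quartic whose general form is known \cite{OR,KM}. Here it reduces to a $2\times2$ determinant built from $U_1$ and $U_2$, as in the Lorentz-invariant treatment reviewed in \cite{RT}.

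A plane wave with potential $a_\mu$ obeys $W^{\mu\nu}a_\nu=0$, where
\be
W^{\mu\nu}=-\sigma g^{\mu\nu}+\chi_1\bar k^\mu\bar k^\nu+U_i^\mu K_{ij}U_j^\nu,\qquad
\sigma=\chi_1k^2+(c\cdot k)^2,
\ee
and $\bar k^\mu=g^{\mu\nu}k_\nu$. Since $W$ is symmetric and annihilates $k_\nu$, its adjugate has the form $\Psi k_\mu k_\nu$. To find $\Psi$, we calculate $\det(W-\chi_1\bar k\bar k)$ in two ways. As a rank-one modification of the singular matrix $W$, it equals $-\Psi\sigma^2/\chi_1$. As a rank-two modification of $-\sigma g^{\mu\nu}$, it equals $-(\zeta/\chi_1)\sigma^2\det(\sigma-\Gamma K)$, with $\Gamma_{ij}=g_{\mu\nu}U_i^\mu U_j^\nu$.

Hence $\Psi=\zeta\Phi$, where $\Phi=\det(\sigma-\Gamma K)$. The determinant of the wave equation in the temporal gauge is $\zeta\omega^2\Phi$, and the factor $\omega^2$ belongs to the static longitudinal solutions. Using (\ref{gram}), we obtain the dispersion relation
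\be
\Phi(k)=\det\left[\chi_1k^2+(c\cdot k)^2+\left(T(k)+k^2N+\frac{ww^T}{\zeta}\right)K\right]=0,
\label{DR}
\ee
with $w=(c\cdot U_1,\,c\cdot U_2)^T$. Scalars inside the determinant multiply the unit matrix. No restriction has been placed on the direction of $c^\mu$, on the constant field or on $K$.

\subsection{The case of a purely magnetic background}

For $\bs E=\bs0$ and $d_3=0$, we have $w_1=-\bs c\cdot(\bs k\times\bs B)$ and $w_2=c_0\,\bs k\cdot\bs B-\omega\,\bs c\cdot\bs B$. Equation (\ref{DR}) becomes
\be
\left[\sigma+d_1\left(|\bs k\times\bs B|^2+\frac{w_1^2}{\zeta}\right)\right]
\left[\sigma+d_2\left(\omega^2\bs B^2-(\bs k\cdot\bs B)^2+\frac{w_2^2}{\zeta}\right)\right]
=\frac{d_1d_2\,w_1^2w_2^2}{\zeta^2}.
\label{DRB}
\ee
The setting of \cite{NFS} is $c_0=0$. When $\bs c$ is orthogonal to $\bs B$ and $\bs k$, for example, (\ref{DRB}) gives the frequencies called $\omega_2$ and $\omega_3$ there.

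That work also lists a third branch, $\omega_1=|\bs k|$, which is not in general a solution. For $c_0=0$ and $\bs c\parallel\bs B\parallel\bs k$, for instance, $\Phi=(1+d_2\bs B^2/\zeta)(\chi_1\omega^2-\zeta\bs k^2)^2$, which does not vanish at $\omega=|\bs k|$ if $\bs c\ne\bs 0$. The extra branch appears because Gauss's law was substituted into the wave matrix of \cite{NFS}. That matrix satisfies $k_iM_{ij}e_j=(\omega^2-\bs k^2)\,\bs k\cdot\bs D$, so its determinant vanishes at $\omega=|\bs k|$ whether or not a solution with $\bs k\cdot\bs D=0$ exists.

\subsection{The case of a purely timelike vector}

For $c^\mu=(c_0,\bs0)$, we have $w_1=0$, and (\ref{DRB}) factorizes. With $\zeta=\chi_1+c_0^2$, the two refractive indices are
\be
n_a^2=\frac{\zeta}{\chi_1-d_1|\hat{\bs k}\times\bs B|^2},\qquad
n_b^2=\frac{\zeta\,(\zeta+d_2\bs B^2)}{\chi_1\,[\zeta+d_2(\hat{\bs k}\cdot\bs B)^2]}.
\label{ntime}
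\ee

\section{Reality of the frequencies}

We call a background \emph{stable} if $\omega$ is real for all real $\bs k$. Otherwise, since $\Phi$ is homogeneous, there are waves whose growth rate is proportional to $|\bs k|$, and the initial value problem is ill posed. In this section we assume $K\geq0$, as required by (\ref{causal}).

Stability does not depend on the observer. If $k$ is $g$-timelike, the $U_i$ are $g$-spacelike or zero, so that $\Gamma\leq0$ and $\Phi\geq\sigma^2>0$. By G\aa rding's theorem \cite{Garding}, a homogeneous polynomial that has only real roots along a direction $n$, with $\Phi(n)\neq0$, has only real roots along every direction in the same connected component of $\{\Phi\neq0\}$. Thus, any $g$-timelike covector may be used to define time.

Let us write $2{\cal L}^{(2)}=f^TXf$, with the $6\times6$ matrices
\be
X=X_0+PKP^T=\begin{pmatrix}\varepsilon&\gamma\\ \gamma^T&-\nu\end{pmatrix},\qquad
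J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\ee
where $y=P^Tf$. The permittivity $\varepsilon$ is positive definite. In terms of the displacement $\bs D=\varepsilon\bs e+\gamma\bs b$, the energy density is
\be
\cH(\bs D,\bs b)=\max_{\bs e}\left[\bs D\cdot\bs e-\tfrac12f^TXf\right].
\label{ham}
\ee
The field equations conserve the integrals of $\cH$ and of $\bs D\times\bs b$.

We consider the matrices $X+\theta J$ for real $\theta$. This pencil underlies the algebraic classification of optical media in \cite{SWW}. By (\ref{ham}), the Schur complement of $\varepsilon$ in $X+\theta J$ is the quadratic form $-2\cH(-\theta\bs b,\bs b)$.

The matrix $X_0$ satisfies $X_0JX_0=-\chi_1\zeta J$. This is immediate for $c^\mu=(c_0,\bs0)$, where $X_0={\rm diag}(\zeta,-\chi_1)$, and it extends to all $c^\mu$ because it is covariant and polynomial. Therefore,
\be
(X_0+\theta J)^{-1}=\frac{\theta J-JX_0J}{\theta^2+\chi_1\zeta}.
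\label{inv}
\ee
In particular, $X_0+\theta J$ is never singular, and it has signature $(3,3)$, like $J$. The columns of $JP$ are $(-\bs B,\bs E)$ and $(\bs E,\bs B)$. Applying (\ref{gram}) with $k=c$, we find
\be
P^TJP=2\tilde N,\qquad P^TJX_0JP=\tau-(\chi_1+\zeta)N,\qquad \tau\equiv T^{\mu\nu}c_\mu c_\nu .
\ee

Now put $V=PK^{1/2}$ and count the positive and the zero eigenvalues of
\be
\begin{pmatrix}X_0+\theta J&V\\ V^T&-1\end{pmatrix}
\ee
by eliminating either diagonal block. This shows that $\cH(-\theta\bs b,\bs b)$ has as many negative and zero eigenvalues as the $2\times2$ matrix
\be
\Lambda(\theta)=1+V^T(X_0+\theta J)^{-1}V
=1+\frac{K^{1/2}\left[(\chi_1+\zeta)N+2\theta\tilde N-\tau\right]K^{1/2}}{\theta^2+\chi_1\zeta}.
\label{Lam}
\ee
For a unit vector $\xi\in\mathbb R^2$, the quantity $(\theta^2+\chi_1\zeta)\,\xi^T\Lambda\xi$ is quadratic in $\theta$. Its minimum over $\theta$ and $\xi$ is
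\be
\Delta=\min_{|\xi|=1}\left[\chi_1\zeta+(\chi_1+\zeta)\,u^TNu-(u^T\tilde Nu)^2-\tau\,u^Tu\right],\qquad u=K^{1/2}\xi .
\label{Delta}
\ee
We now prove that \emph{the background is stable if and only if $\Delta\geq0$}.

\subsection{The case in which $\Delta\geq0$}

If $\Delta>0$, then $\Lambda(\theta)>0$ for all $\theta$. Together with $\varepsilon>0$, this means that $\cH>0$ whenever $\bs D$ and $\bs b$ are linearly dependent and not both zero. By compactness, $\cH\geq h\,(\bs D^2+\bs b^2)$ on this set, for some $h>0$.

Terpstra's theorem \cite{Terpstra} states that a quadratic form on $3\times2$ matrices which is nonnegative on the matrices of rank one is the sum of a nonnegative form and a linear combination of the $2\times2$ minors. The minors of the matrix $(\bs D,\bs b)$ are the components of $\bs D\times\bs b$. Hence there is a constant vector $\bs v$ such that
\be
\cH-\bs v\cdot(\bs D\times\bs b)\geq h\,(\bs D^2+\bs b^2)
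\label{pos}
\ee
for all fields. The spatial average of the left side is conserved, so all plane waves are bounded and their frequencies are real. The use of the momentum to make the energy convex is known in nonlinear electrodynamics \cite{Serre}.

If $\Delta=0$, replace $K$ by $sK$ with $0<s<1$. Then $\Lambda$ becomes $1-s+s\Lambda>0$, and the frequencies are real. They remain real in the limit $s\to1$, because the coefficient of $\omega^4$ in $\Phi$ is at least $\sigma(1,\bs 0)^2>0$.

\subsection{The case in which $\Delta<0$}

Here $X+\theta J$ has at least four positive eigenvalues for some $\theta$. This property survives linear changes of coordinates, which only rescale the form $f^TJf=2\,\bs e\cdot\bs b$. We choose coordinates in which $g$ is Minkowskian and normalize the action so that
\be
2{\cal L}^{(2)}=\bs e^2-\bs b^2+\sum_{j=1}^2\big({\rm Re}\,[\bs z_j\cdot(\bs e+i\bs b)]\big)^2,
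\ee
with two complex vectors $\bs z_j$. The Lorentz transformations of $g$ act on them as complex rotations. There is always a complex vector $\bs\ell\neq\bs0$ with $\bs\ell\cdot\bs z_1=\bs\ell\cdot\bs z_2=0$.

Suppose first that $\bs\ell\cdot\bs\ell\neq0$. We can then bring $\bs\ell$ to the $z$ axis, after which
\be
\cH=\tfrac12(D_z^2+b_z^2)+\cH_\perp(D_x,D_y,b_x,b_y).
\ee
Since $\cH(-\theta\bs b,\bs b)<0$ for some $\theta$ and $\bs b$, the same is true with $b_z=0$. After a rotation, we may take $\bs b=\hat{\bs y}$. The Hessian $A$ of $\cH$ with respect to $(D_y,b_y)$ therefore has a negative eigenvalue.

For waves along $\hat{\bs x}$, we have $D_x=b_x=0$. The equations $\partial_t\bs D=\bs\nabla\times(\partial\cH/\partial\bs b)$ and $\partial_t\bs b=-\bs\nabla\times(\partial\cH/\partial\bs D)$ reduce to
\be
\partial_t^2\begin{pmatrix}D_y\\ b_y\end{pmatrix}=A\,\partial_x^2\begin{pmatrix}D_y\\ b_y\end{pmatrix}.
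\ee
One of the values of $\omega^2$ is negative, and the background is unstable.

If $\bs\ell\cdot\bs\ell=0$, we may take $\bs\ell=\hat{\bs x}+i\hat{\bs y}$, so that $\bs z_j=\alpha_j\bs\ell+\beta_j\hat{\bs z}$. Boosts along $\hat{\bs z}$ make the $\alpha_j$ as small as we wish and leave the $\beta_j$ unchanged. In these coordinates, (\ref{inv}) gives
\be
\Lambda_{ij}=\delta_{ij}+\frac{{\rm Re}\,[(1+i\theta)\,\bs z_i\cdot\bs z_j]}{1+\theta^2},
\ee
which does not depend on the $\alpha_j$. The medium with $\alpha_j=0$ is thus unstable by the previous argument, with $\hat{\bs x}$ in the role of $\bs\ell$. By continuity of the roots, so is the medium with small $\alpha_j$, which is the original one seen from another frame. This completes the proof.

\subsection{Consequences of the criterion}

For $c^\mu=0$, the bracket in (\ref{Delta}) factorizes as $[\chi_1-u^T(\rho-N)u]\,[\chi_1+u^T(\rho+N)u]$. Since $\rho\pm N$ are nonnegative and have rank at most one, $\Delta>0$ reduces to $\delta>0$. Thus (\ref{Delta}) extends the strong-field inequality of \cite{SPL} to the Lorentz-breaking model.

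The new feature is $\tau$, which is not fixed by $\cF$, $\cG$ and $c_\mu c^\mu$. For $\rho>0$, in the frame where $\bs E\parallel\bs B$, we have $\tau=\rho\,(c_\mu c^\mu+2c_\perp^2)$, with $c_\perp$ the part of $\bs c$ orthogonal to the fields. For crossed fields ($\rho=0$) with Poynting vector along $\hat{\bs n}$, we have $\tau=\bs E^2(c_0-\bs c\cdot\hat{\bs n})^2$. In both cases, if $c^\mu\neq0$, boosting the field relative to $c^\mu$ makes $\tau$ arbitrarily large, while $\chi_1$, $\zeta$, $K$ and $N$ stay fixed. Therefore, \emph{for every $c^\mu\neq0$ and every pair of invariants at which $K\neq0$, there are unstable backgrounds}.

For crossed fields, the stability condition is simply
\be
d_{\max}\,\bs E^2(c_0-\bs c\cdot\hat{\bs n})^2\leq\chi_1\zeta,
\label{crossed}
\ee
where $d_{\max}$ is the largest eigenvalue of $K$.

For a purely magnetic field with $d_3=0$, put $s=\xi_2^2$. The bracket in (\ref{Delta}) becomes $(1-s)A_1+sA_2-d_1d_2\bs B^4s(1-s)$, where
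\be
A_1=\chi_1\zeta-d_1\bs B^2(\chi_1+c_0^2-c_\parallel^2),\qquad
A_2=\chi_1\zeta+d_2\bs B^2(\chi_1-c_\perp^2),
\ee
and $c_\parallel$ is the component of $\bs c$ along $\bs B$. The background is then stable if and only if
\be
A_1\geq0,\qquad A_2\geq0,\qquad \sqrt{A_1}+\sqrt{A_2}\geq\sqrt{d_1d_2}\,\bs B^2 .
\label{magnetic}
\ee

\section{The general CPT-even term}

We now replace the aether-like term by $-\frac14(k_F)_{\mu\nu\alpha\beta}F^{\mu\nu}F^{\alpha\beta}$. In a fixed inertial frame, we then have
\be
X=X_\kappa+PKP^T,\qquad X_\kappa=\chi_1\,{\rm diag}(1,-1)+\kappa,
\ee
where $\kappa$ is an arbitrary real symmetric $6\times6$ matrix, with operator norm $\|\kappa\|$. It contains the nineteen SME coefficients and the two Lorentz-invariant terms, ${\rm diag}(1,-1)$ and $J$. We assume $\|\kappa\|<\chi_1$, so that the blocks $\varepsilon_\kappa$ and $\nu_\kappa$ of $X_\kappa$ are positive definite.

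The relevant quantity is the maximum of $\kappa$ on the null fields,
\be
\kappa_+=\max\left\{f^T\kappa f\;:\;f=(\hat{\bs e},\hat{\bs b}),\ \ |\hat{\bs e}|=|\hat{\bs b}|=1,\ \ \hat{\bs e}\cdot\hat{\bs b}=0\right\}.
\ee
We will see that $\kappa_+>0$ exactly when some wave of the linear medium $X_\kappa$ has phase velocity less than $1$. For the aether-like term, $\kappa_+=(|c_0|+|\bs c|)^2$.

Fix the invariants $(\cF,\cG)$, and suppose that $K\geq0$, $K\neq0$ and $\|\kappa\|<\delta$. We prove that \emph{all constant backgrounds with these invariants are stable if and only if $\kappa_+\leq0$}. The necessity of $\kappa_+\leq0$ uses only $\|\kappa\|<\chi_1$.

\subsection{The case in which $\kappa_+\leq0$}

Let $\rho>0$, and let $\bs v$ be the velocity of a frame in which $\bs E\parallel\bs B$. Consider perturbations that are purely magnetic in that frame, $f=(-\bs v\times\bs b,\bs b)$. Evaluating the Lorentz-invariant part of $X$ there, we get
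\be
f^T(X-\kappa)f\leq-\delta\,(\bs b^2-\bs e^2).
\ee
For $\rho=0$, we use a frame in which the background is very weak. The same bound then holds with a constant arbitrarily close to $\delta=\chi_1$.

Since $\bs e\cdot\bs b=0$, we can write $f=\alpha_+f_++\alpha_-f_-$, with the null fields $f_\pm=(\pm\hat{\bs e},\hat{\bs b})$ and $\alpha_\pm=(|\bs b|\pm|\bs e|)/2\geq0$. As $f_\pm^T\kappa f_\pm\leq0$,
\be
f^T\kappa f\leq2\alpha_+\alpha_-\,f_+^T\kappa f_-\leq\|\kappa\|\,(\bs b^2-\bs e^2).
\ee
Thus $f^TXf<0$ for $\bs b\neq\bs0$. Choosing $\bs e=-\bs v\times\bs b$ in (\ref{ham}) gives
\be
\cH-\bs v\cdot(\bs D\times\bs b)\geq-\tfrac12f^TXf>0 .
\ee
For $\bs b=\bs0$ and $\bs D\neq\bs0$, the left side is positive because $\varepsilon>0$. A bound of the form (\ref{pos}) follows, and the background is stable.

\subsection{The case in which $\kappa_+>0$}

We orient the axes so that the maximum is attained at $f=(\hat{\bs x},\hat{\bs y})$, and take $\bs k=\hat{\bs z}$. In the temporal gauge, the wave matrix is the form $f^TXf$ evaluated on $f=(\omega\bs a,\hat{\bs z}\times\bs a)$.

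Consider first $X_\kappa$ alone. Its $zz$ entry is $\omega^2(\varepsilon_\kappa)_{zz}$. Eliminating $a_z$ leaves a $2\times2$ matrix $S(\omega)$, quadratic in $\omega$. The form $f^T\kappa f$ is stationary under rotations of $(\hat{\bs x},\hat{\bs y})$ about $\hat{\bs y}$ and about $\hat{\bs z}$. This says that the $xz$ and $xy$ entries vanish at $\omega=1$, so that
\be
S(1)={\rm diag}(\kappa_+,s)
\ee
for some real $s$.

The matrix $S(\omega)$ is negative definite at $\omega=0$ and positive definite for large $|\omega|$. Hence $\kappa_+>0$ produces a root in $0<\omega<1$. Conversely, if $\kappa_+\leq0$, then $S(1)\leq0$ for every direction, and both positive roots are at least $1$. This is the interpretation of $\kappa_+$ announced above.

Now let $\bs r$ be a unit vector in the $xy$ plane, and take the backgrounds
\be
\bs E=\lambda\bs r+\frac{\bs r'}{\lambda},\qquad
\bs B=\hat{\bs z}\times\left(\lambda\bs r-\frac{\bs r'}{\lambda}\right),\qquad
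2\bs r'=\cF\,\bs r+\cG\,\hat{\bs z}\times\bs r .
\label{family}
\ee
They have the prescribed invariants for every $\lambda>0$. The vector $y$ does not involve $a_z$, and is given by $y=Y\bs a_\perp$, with
\be
Y=\lambda(\omega-1)R+O(\lambda^{-1}),\qquad
R\,\bs a_\perp=\big(\bs r\cdot\bs a,\;(\hat{\bs z}\times\bs r)\cdot\bs a\big)^T .
\ee
The frequencies are the roots of $\det M$, where $M(\omega)=S(\omega)+Y^TKY$. We set $\omega=1+x/\lambda$ and let $\lambda\to\infty$. All the limits below are uniform for complex $x$ in bounded sets.

If $K>0$, then
\be
\det M\to\det\left[S(1)+x^2R^TKR\right].
\label{limit}
\ee
Because $S(1)$ has a positive eigenvalue and $R^TKR>0$, the limit vanishes at a negative value of $x^2$.

If $K=d\,\xi\xi^T$ has rank one, we choose $\bs r$ so that $\xi^TR\,\bs a_\perp=a_x$. Then
\be
M_{xx}=\kappa_++dx^2+O(\lambda^{-1}),\quad M_{xy}=O(\lambda^{-1}),\quad
M_{yy}=s+\frac{x}{\lambda}S'_{yy}(1)+O(\lambda^{-2}).
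\ee
For $s\neq0$, we get $\det M\to s\,(\kappa_++dx^2)$. For $s=0$, we get $\lambda\det M\to S'_{yy}(1)\,x\,(\kappa_++dx^2)$.

The last limit is not identically zero. Indeed, $S_{yy}(\omega)$ is the minimum of $f^TX_\kappa f$ over $a_z$, with $\bs a=\hat{\bs y}+a_z\hat{\bs z}$. Differentiating at the minimizer, with $\bs b=\hat{\bs z}\times\bs a$, we find
\be
S'_{yy}(1)=2\,\bs a\cdot\varepsilon_\kappa\bs a+2\,\bs a\cdot\gamma_\kappa\bs b
=s+\bs a\cdot\varepsilon_\kappa\bs a+\bs b\cdot\nu_\kappa\bs b,
\ee
which is positive for $s=0$.

In every case, the limit is a nonzero polynomial with a nonreal root. By Hurwitz's theorem, $\det M$ has a nonreal root for all sufficiently large $\lambda$, which completes the proof.

The mechanism resembles a two-stream instability. The boosted background drags the backward wave to a velocity close to $+1$, where it can resonate with the photon slowed down by $\kappa$.

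\subsection{Stability together with causality}

Let ${\cal L}_{nl}$ be of class $C^2$ on a connected open set of invariants, with $\chi_1>\|\kappa\|$ at one point at least. Suppose that, in every constant background, the permittivity is positive and the frequencies are real, with $|\omega|\leq|\bs k|$. We show that \emph{either $\kappa$ is Lorentz invariant or ${\cal L}_{nl}$ is a linear function of $\cF$ and $\cG$, up to a constant}.

Assume that $K\neq0$ at some point where $\chi_1>\|\kappa\|$. On the backgrounds (\ref{family}), the transverse permittivity is $\lambda^2R^TKR+O(1)$, so its positivity requires $K\geq0$. Stability then requires $\kappa_+\leq0$.

If $\kappa$ were negative on some null field, we could take $\hat{\bs z}$ along its Poynting vector, and $S(1)$ would have a negative eigenvalue. So would $M(1)=S(1)+O(\lambda^{-2})$ for large $\lambda$. Since $M(\omega)>0$ for large $\omega$, there would be a root with $\omega>1$, contrary to the hypothesis.

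Thus $\kappa$ vanishes on all null fields. Separating the parts that are even and odd in $\hat{\bs b}$, we have
\be
\hat{\bs e}\cdot\kappa_{ee}\hat{\bs e}+\hat{\bs b}\cdot\kappa_{bb}\hat{\bs b}=0,\qquad
\hat{\bs e}\cdot\kappa_{eb}\hat{\bs b}=0
\ee
for all orthonormal pairs. Hence $\kappa_{ee}=-\kappa_{bb}$ and $\kappa_{eb}$ are multiples of the identity, and $\kappa$ is a combination of the two Lorentz-invariant terms.

The alternative is that $K=0$ wherever $\chi_1>\|\kappa\|$. Then $\chi_1$ is constant on each connected component of this open set, which makes the component closed as well. It is therefore the whole domain, and $K$ vanishes identically.

\subsection{CPT-odd and higher-derivative terms}

For $K>0$, the limit (\ref{limit}) applies to any quadratic, local and gauge-invariant Lorentz-breaking action with constant coefficients. We work at a fixed $\bs k$, in units with $|\bs k|=1$, and suppose that the longitudinal entry of the wave matrix is nonzero at $\omega=1$. The matrix $S$ is now Hermitian and analytic near $\omega=1$. If $S(1)$ has a positive eigenvalue, the same argument gives a growing wave with this wave vector for large $\lambda$.

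As an example, a CFJ term with vector $v^\mu$ adds $i\epsilon_{ijl}(v_0\bs k-\omega\bs v)_l$ to the wave matrix, for a suitable normalization. For $\kappa=0$, eliminating $a_z$ gives $\det S(1)=-(v_0-v_z)^2$. Any $v^\mu\neq0$ therefore leads to growing waves in some background. In this case, the background must in general be sustained by a constant external current, which does not enter the equation for the photon.

\section{The Euler-Heisenberg and Born-Infeld models}

\subsection{The Euler-Heisenberg model in crossed fields}

For ${\cal L}_{nl}=\cF+\frac{2\alpha^2}{45m^4}(4\cF^2+7\cG^2)$ and $\cF=\cG=0$, we have
\be
\chi_1=1,\qquad d_1=\frac{16\alpha^2}{45m^4},\qquad d_2=\frac{28\alpha^2}{45m^4},\qquad d_3=0 .
\ee
Higher powers of the invariants do not change these values. By (\ref{crossed}), the aether-like model is unstable exactly when $|\bs E|$ exceeds
\be
E_*=\sqrt{\frac{45}{28}}\;\frac{m^2}{\alpha}\,\frac{\sqrt{1+c_\mu c^\mu}}{|c_0-\bs c\cdot\hat{\bs n}|}.
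\ee
For small $c^\mu$, this is about $53/|c_0-\bs c\cdot\hat{\bs n}|$ times the Schwinger field.

The growing wave can be displayed. For $c^\mu=(c_0,\bs0)$ and $\bs k$ along $\hat{\bs n}$, equation (\ref{DR}) gives
\be
\frac{\omega}{|\bs k|}=\frac{d_i\bs E^2\pm\sqrt{1+c_0^2-c_0^2d_i\bs E^2}}{1+c_0^2+d_i\bs E^2},\qquad i=1,2 .
\ee
At $\bs E^2=2E_*^2$ and for small $c_0$, the growth rate is approximately $c_0^2|\bs k|/2$. The parameter that controls dispersive corrections in a crossed field, $e|\bs E|\,|\omega-|\bs k||/m^3$, is then about $53|c_0||\bs k|/m$. This estimate indicates that the instability already occurs at wavelengths for which the low-energy Lagrangian applies.

\subsection{The Born-Infeld model in a magnetic field}

For ${\cal L}_{nl}=\beta^2\big(1-\sqrt{1-2\cF/\beta^2-\cG^2/\beta^4}\big)$ and $\bs E=\bs0$, we have $d_3=0$ and
\be
\chi_1=\left(1+\frac{\bs B^2}{\beta^2}\right)^{-1/2},\qquad
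d_1\bs B^2=\chi_1(1-\chi_1^2),\qquad d_2\bs B^2=\frac{1-\chi_1^2}{\chi_1}.
\ee
The Lorentz-invariant model has no birefringence \cite{Boillat}. With a purely timelike vector and $\bs k\perp\bs B$, however, (\ref{ntime}) gives
\be
n_a^2-n_b^2=c_0^2\,\frac{\bs B^2}{\beta^2}\sqrt{1+\frac{\bs B^2}{\beta^2}} .
\ee
Neither background produces this effect by itself.

For a general $c^\mu$, let $Z=\chi_1(\chi_1+c_0^2-c_\parallel^2)-c_\perp^2/\chi_1$. Then $A_1=\chi_1^2Z$, $A_2=1-\chi_1^2+Z$ and $\sqrt{d_1d_2}\,\bs B^2=1-\chi_1^2$. The first condition in (\ref{magnetic}) implies the other two. As long as $\zeta>0$, the background is therefore stable if and only if
\be
c_\perp^2\leq\chi_1^2\,(\chi_1+c_0^2-c_\parallel^2).
\ee
Since $\chi_1\to0$ in strong fields, there is a finite critical field whenever $c_\perp\neq0$, even for timelike $c^\mu$. For $c_0=c_\parallel=0$, it is
\be
B_*=\beta\sqrt{|\bs c|^{-4/3}-1}.
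\ee

\section{Final considerations}

We obtained the dispersion relation (\ref{DR}) of nonlinear electrodynamics with an aether-like term, for any vector and any constant field. For $K\geq0$ and $\chi_1,\zeta>0$, its frequencies are real if and only if $\Delta\geq0$. The vector enters this condition only through $c_\mu c^\mu$ and $T^{\mu\nu}c_\mu c_\nu$, and the second quantity can always be made large enough to violate it when $c^\mu\neq0$ and $K\neq0$.

For a general small CPT-even term, stability in all constant fields with given invariants is equivalent to the absence of photons slowed down by that term. Causality excludes photons that are sped up. A Lorentz-invariant nonlinearity therefore admits no CPT-even Lorentz violation of dimension four if both properties are required in every constant field.

The critical fields are far beyond laboratory reach, so these results concern the consistency and the range of validity of the models and give no new experimental bound. They also assume that the nonlinear terms are built with the Minkowski metric alone. A theory in which all the terms are built with one and the same modified metric is Lorentz invariant in disguise and escapes the conclusion. It remains to determine which other Lorentz-violating nonlinear terms can restore stability, and how the instability develops beyond the linear approximation.

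\end{document}
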